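\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cF}{\mathcal F}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}\newcommand{\cV}{\mathcal V}\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Pf}{\operatorname{Pf}}\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{\bf Supersymmetry and the Q7-brane Wess--Zumino term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which Wess--Zumino terms of a Q7-brane, a IIB 7-brane with $\det Q>0$ and two Born--Infeld vectors, are compatible with bulk supersymmetry. We require that two gaugini can cancel the variation linear in the bulk fermions. This fixes all quartic couplings up to one holomorphic function of the axion-dilaton. The ansatz of Bergshoeff, Hartong and Sorokin fails the requirement for every choice of its two free functions. With one further coupling there is a unique $SL(2,\mathbb R)$ covariant solution that is regular at the fixed point of the monodromy. We also show, to all orders and for any Dirac--Born--Infeld term, that a non-zero world-volume flux preserves at most 12 of the 32 supersymmetries. This bound is sharp. It excludes a kappa-symmetric Q7-brane action, as conjectured by Bandos, even if the two vectors obey a duality relation.
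\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{BHS} Bergshoeff, Hartong and Sorokin began the construction of a world-volume action for Q7-branes. These are the IIB 7-branes whose charge matrix
\begin{equation}
Q=\begin{pmatrix} r/2&p\\-q&-r/2\end{pmatrix}
\end{equation}
has positive determinant, and they occur in the globally defined solutions of \cite{BHOR}. The $(p,q)$ 7-branes, for which $\det Q=0$, carry one Born--Infeld (BI) vector and have kappa-symmetric actions \cite{SL2,BHKW}. For $\det Q>0$ gauge invariance calls for a doublet of vectors. The main result of \cite{BHS} is a Wess--Zumino (WZ) term for this doublet.

To state it we write the gauge invariant BI field strengths as $\cF^{1,2}=\cB\mp i\cC$, where $\cB$ contains the NSNS and $\cC$ the RR 2-form. We take $q>0$, so that the tension $T=(p+r\re\tau+q|\tau|^2)/\im\tau$ is positive. Let $\sigma=\sqrt{\det Q}$, let $\tau_0=(-r/2+i\sigma)/q$ be the fixed point of the monodromy $e^Q$, and put
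\begin{equation}
Z=\frac{i(\cC-\tau_0\cB)}{\sqrt{\im\tau_0}}\,,\qquad
w=\frac{\tau-\tau_0}{\tau-\bar\tau_0}=\sqrt{\frac{T-2\sigma}{T+2\sigma}}\;e^{2i\sigma\chi'}\,.
\end{equation}
The last equality defines the axion $\chi'$. With wedge products understood, the WZ term of \cite{BHS} is
\begin{equation}\label{ansatz}
W+16\sigma^2a(T)\,Z^2\bar Z^2-\frac{\sigma}{96}\im\left[b(T)\,e^{-4i\sigma\chi'}Z^4\right].
\end{equation}
The form $W$ is fixed by gauge invariance and is recalled in Section \ref{sec:var}.

Two questions were left open in \cite{BHS}. The first is how supersymmetry fixes $a(T)$ and $b(T)$. The second is how bosons and fermions are matched. Either a duality relation removes one vector, or the brane carries a second gaugino and two more scalars.

The closest later work is \cite{Bandos}. Assuming the superembedding equation and specific superspace constraints on the two vectors, Bandos found that they leave no room for a Q7-brane. He conjectured that the bosonic Q7-brane actions have no supersymmetric and kappa-symmetric completion. The later counting of supersymmetric defect branes \cite{Defect} likewise retains only the D7-brane and its S-dual. These results do not determine the couplings of a brane that does carry two vector multiplets.

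In this paper we treat both alternatives. For a brane with two gaugini we solve the supersymmetry condition linear in the bulk fermions through quartic order in the flux, which is the highest order in the WZ term. The general solution contains one holomorphic function of $\tau$, and it is never of the form \eqref{ansatz}. Covariance under $SL(2,\mathbb R)$ and regularity at $\tau_0$ leave exactly one solution, whose WZ term is
\begin{equation}\label{main}
\boxed{\;L_{\rm WZ}=W+\frac{\sigma}{96}\im\left[\,4\bar w\,Z^3\bar Z+\bar w^2Z^4\,\right]\;}
\end{equation}
Thus $a=0$ and $b=-(T-2\sigma)/(T+2\sigma)$, and there is a new coupling $Z^3\bar Z$. For a brane without a second gaugino we prove Bandos' conjecture, with no superspace constraints assumed. It follows from the sharp bound that a non-zero flux preserves at most 12 supersymmetries.

Section \ref{sec:var} derives two identities that hold for every 7-brane action. Section \ref{sec:pairs} treats pairs of $(p,q)$ 7-branes, which serve as reference solutions. In Section \ref{sec:action} we classify the quartic couplings, derive \eqref{main} and give non-linear Dirac--Born--Infeld (DBI) terms. Section \ref{sec:kappa} contains the bound, and Section \ref{sec:disc} a discussion. The spinor algebra is collected in the Appendix.

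\section{Supersymmetry variation of a 7-brane action}\label{sec:var}

\subsection{The action and its variation}

We normalize the forms as in \cite{BHS}, so that $d\cF^\alpha=F_3^\alpha$ and
\begin{equation}
dF_5=\tfrac{i}{16}\epsilon_{\alpha\beta}F_3^\alpha F_3^\beta\,,\qquad
dF_7^\alpha=4F_3^\alpha F_5\,,\qquad
dF_9^{\alpha\beta}=\tfrac14F_3^{(\alpha}F_7^{\beta)}\,.
\end{equation}
The charge tensor is defined by $q_{\alpha\beta}\cF^\alpha\cF^\beta=4(p\,\cB^2+r\,\cB\cC+q\,\cC^2)$. The form $W$ is linear in $Q$ and satisfies
\begin{equation}\label{dW}
dW=-q_{\alpha\beta}\left[F_9^{\alpha\beta}-\tfrac14\cF^\alpha F_7^\beta+\tfrac12\cF^\alpha\cF^\beta F_5
-\tfrac{i}{64}\cF^\alpha\cF^\beta\epsilon_{\gamma\delta}\cF^\gamma F_3^\delta\right].
\end{equation}
We consider Lagrangians
\begin{equation}\label{L}
L=W+\ell(g,\tau,\cF)\,\vol\,,
\end{equation}
where $\vol$ is the volume form of the brane. The scalar $\ell$ contains both the DBI part and the quartic WZ couplings.

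Up to a total derivative, a variation of the bulk fields gives
\begin{equation}\label{dL}
\delta L=\delta(\ell\,\vol)-q_{\alpha\beta}\left[\Delta_8^{\alpha\beta}-\tfrac14\cF^\alpha\Delta_6^\beta
+\tfrac12\cF^\alpha\cF^\beta\Delta_4-\tfrac{i}{64}\cF^\alpha\cF^\beta\epsilon_{\gamma\delta}\cF^\gamma\Delta_2^\delta\right].
\end{equation}
Here $\Delta_n=\delta A_n+\dots$ are the gauge covariant variations of the potentials. For example, $\delta\cF^\alpha=\Delta_2^\alpha$ and
\begin{equation}\label{dF9}
\delta F_9^{\alpha\beta}=d\Delta_8^{\alpha\beta}+\tfrac14\Delta_2^{(\alpha}F_7^{\beta)}-\tfrac14F_3^{(\alpha}\Delta_6^{\beta)}\,.
\end{equation}
Under supersymmetry $\delta g$, $\delta\tau$ and $\Delta_n$ are algebraic bilinears in the parameter $\epsilon$ and the bulk fermions $\Psi=(\psi_\mu,\lambda)$ \cite{Revisited}.

Let the brane extend along $x^0,\dots,x^7$. A ten-dimensional Majorana--Weyl spinor is then a Weyl spinor of $Spin(1,7)$, that is, an element of $S=\mathbb C^8$, on which $\pm\gamma_{89}$ acts as $i$. We write the two IIB parameters as
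\begin{equation}
\epsilon_1=\eta+\zeta\,,\qquad \epsilon_2=i(\eta-\zeta)\,,\qquad \eta,\zeta\in S\,.
\end{equation}
The sign of $i$ is chosen so that a brane without flux preserves the parameters with $\zeta=0$. Invariance under transverse rotations implies
\begin{equation}
\delta_\epsilon L=\re\langle\Psi,\cV\epsilon\rangle\,\vol\,,
\end{equation}
where $\cV(\tau,\cF)$ is complex linear in $\epsilon=(\eta,\zeta)$. As in \cite{BAI,BHS}, a supersymmetry can be preserved by a flux only if $\cV\epsilon=0$.

We will often trade the doublet $\cF$ for the complex 2-form
\begin{equation}
\cG=\frac{i(\cC-\tau\cB)}{\sqrt{\im\tau}}\,,
\end{equation}
which is a non-zero multiple of $Z+w\bar Z$. The local $U(1)$ charges of $\cG$, $\eta$, $\zeta$ and $\delta\tau$ are $1$, $\frac12$, $-\frac12$ and $2$. The dilatino has charge $\pm\frac32$. Calling its two eight-dimensional components $\lambda_1$ and $\lambda_2$, and absorbing non-zero factors into them, we therefore have
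\begin{equation}\label{dw}
\delta w=(\lambda_1,\eta)+\overline{(\lambda_2,\zeta)}\,.
\end{equation}
The symmetric form $(\,,)$ on $S$ and the vector bilinear $k$ used below are defined in the Appendix.

\subsection{Two identities}\label{sec:ident}

We now evaluate \eqref{dL} on the special fermions $\Psi=\delta_\epsilon\Psi$, with $\epsilon$ commuting. The result can be read off from the supersymmetry algebra. On the bosons, including the 6- and 8-forms, $\delta_\epsilon^2$ is a diffeomorphism along a vector $K$ plus gauge transformations whose covariant parameters $\Omega_n$ are bilinears in $\epsilon$ \cite{Revisited}. Hence $\delta g=\mathcal L_Kg$, $\delta\tau=i_Kd\tau$ and
\begin{equation}\label{closure}
\begin{aligned}
\Delta_2^\alpha&=i_KF_3^\alpha+d\Omega_1^\alpha\,,&\quad \Delta_4&=i_KF_5+d\Omega_3+\dots\,,\\
\Delta_6^\alpha&=i_KF_7^\alpha+d\Omega_5^\alpha+\dots\,,&\quad
\Delta_8^{\alpha\beta}&=i_KF_9^{\alpha\beta}+d\Omega_7^{\alpha\beta}-\tfrac14\Omega_1^{(\alpha}F_7^{\beta)}+\dots\,.
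\end{aligned}
\end{equation}
The dots stand for wedge products of an $\Omega_n$ with $F_3$ or $F_5$. The coefficient $-\frac14$ follows from \eqref{dF9} and the gauge invariance of $F_9$.

We need only $K$ and $\Omega_1^\alpha$ explicitly. They are the vector bilinears built with $1$ and with $(\sigma_3,\sigma_1)$ acting on the doublet $\epsilon_{1,2}$ \cite{BHKW}. Let $\Omega$ be formed from $\Omega_1^\alpha$ as $\cG$ is formed from $\cF^\alpha$. Then
\begin{equation}\label{bilinears}
K^\mu=2k^\mu(\eta,\eta)+2k^\mu(\zeta,\zeta)\,,\qquad \Omega^\mu=4k^\mu(\zeta,\eta)\,,\qquad K_\perp\propto(\eta,\zeta)\,,
\end{equation}
where $K_\perp$ is the complex transverse component. In particular $K^0>0$ for $\epsilon\ne0$. On world-volume forms $i_K$ refers to the tangential part of $K$.

For the first identity choose a transverse 1-form $n\neq0$ with $n(K)=0$. At a point take $F_3^\alpha=n\wedge\omega^\alpha$, with arbitrary 2-forms $\omega^\alpha$, and $F_5=d\tau=\nabla\epsilon=0$. The pullbacks of $F_3$ and $i_KF_3$ vanish, so $\delta g=\delta\tau=\delta\cF=0$ on the brane. Thus $\ell$ drops out of \eqref{dL}, and
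\begin{equation}
\delta_\epsilon L=\tfrac14q_{\alpha\beta}\left(\Omega_1^\alpha F_7^\beta+\cF^\alpha\,i_KF_7^\beta\right).
\end{equation}
By the duality relation, $F_7^\beta$ is an arbitrary doublet of 7-forms with no leg along $n$. If it is tangent to the brane then $\cF F_7=0$, and the bracket equals $(\Omega_1^\alpha-i_K\cF^\alpha)F_7^\beta$. If it has a leg along the other transverse direction, the bracket is $|K_\perp|\,\cF^\alpha$ times an arbitrary 6-form. Therefore $\cV\epsilon=0$ implies
\begin{equation}\label{I}
q_{\alpha\beta}\left(\Omega_1^\beta-i_K\cF^\beta\right)=0\,,\qquad K_\perp\,q_{\alpha\beta}\cF^\beta=0\,.
\end{equation}
More generally, the first expression is bounded by a constant times $|\epsilon|\,|\cV\epsilon|$. For a $(p,q)$ 7-brane the first equation is familiar from the superembedding approach \cite{BHKW}. Here it has been derived for every $\ell$, and for $\det Q\neq0$ it constrains both vectors.

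For the second identity take a flat background and the parameter $\sqrt{1+v\cdot x}\,\epsilon$, with $v$ a tangent 1-form. At $x=0$ this gives $\lambda=0$, $\psi\propto v\epsilon$ and
\begin{equation}
\delta g_{\mu\nu}=2v_{(\mu}K_{\nu)}\,,\qquad \delta\tau=0\,,\qquad\Delta_n=v\wedge\Omega_{n-1}\,.
\end{equation}
Since $\ell$ is a scalar, this $\delta g$ together with $\delta\cF=v\wedge i_K\cF$ would change $\ell\,\vol$ by $\ell\,v\wedge i_K\vol$. Define 6-forms $J_\alpha$ by $\delta_{\cF}(\ell\,\vol)=\delta\cF^\alpha J_\alpha$. We obtain $\delta_\epsilon L=v\wedge\cE(\epsilon)$, with
\begin{equation}\label{II}
\cE(\epsilon)=\ell\,i_K\vol+\left(\Omega_1^\alpha-i_K\cF^\alpha\right)J_\alpha
-q_{\alpha\beta}\left[\Omega_7^{\alpha\beta}-\tfrac14\cF^\alpha\Omega_5^\beta+\dots\right].
\end{equation}
The last bracket is that of \eqref{dL} with $\Delta_n$ replaced by $\Omega_{n-1}$. It does not depend on $\ell$. The equation $\cE=0$ is a generalized calibration condition in the spirit of \cite{GPT}.

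The gravitino terms in $\delta g$ and $\Delta_n$ are the dimension zero components of the superspace torsion and field strengths, which are symmetric in their two spinor indices \cite{BHKW}. The bilinear form associated with $v\wedge\cE$ is therefore proportional to $\delta_\epsilon L$ evaluated on $\psi=v\epsilon'$, $\lambda=0$. It follows that
\begin{equation}\label{radical}
\cE(\epsilon+\epsilon')=\cE(\epsilon')\quad\text{for all $\epsilon'$, if }\ \cV\epsilon=0\,.
\end{equation}

\subsection{$(p,q)$ 7-branes}

A $(p,q)$ 7-brane is labelled by a real vector $u=(c,d)$, with $p=d^2$, $q=c^2$ and $r=2cd$. Put
\begin{equation}
T_u=\frac{|c\tau+d|^2}{\im\tau}\,,\qquad \varphi_u=-\arg(c\tau+d)\,,\qquad
F_u=\frac{c\,\cC+d\,\cB}{\sqrt{T_u}}=\re\left(e^{i\varphi_u}\cG\right).
\end{equation}
We identify a 2-form $F=\frac12F_{\mu\nu}dx^\mu dx^\nu$ with the matrix $v\mapsto i_vF$. The Lagrangian of \cite{SL2} is \eqref{L} with
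\begin{equation}\label{lu}
\ell_u\,\vol=-T_u\sqrt{\det(1+F_u)}\;\vol-\frac1{24}\re\left[\frac{\cC-\tau\cB}{c\tau+d}\right](c\,\cC+d\,\cB)^3\,.
\end{equation}
The last coefficient is easily checked for the D7-brane, $u=(0,1)$. The cubic term of \eqref{dW} is then $\frac18\cB^2(\cC\,dB_2-\cB\,dC_2)$. Adding $\frac1{24}d(\chi\cB^4-\cC\cB^3)$, with $\chi=\re\tau$, removes $\cC$ and leaves the standard couplings $-\frac16(dC_2-\chi\,dB_2)\cB^3+\frac1{24}d\chi\,\cB^4$.

By kappa-symmetry \cite{Dbranes}, the variation of the D7-brane Lagrangian vanishes when $\epsilon_1=-i\hat R\epsilon_2$, where $\hat R$ is the spin lift of the Lorentz matrix $(1+F_u)(1-F_u)^{-1}$ \cite{BKOP,BHKW}. Let $\rho$ denote the representation of the Lorentz algebra on $S$, so that $\hat R=\exp2\rho(\operatorname{artanh}F_u)$. After a $U(1)$ rotation the condition for general $u$ reads $y_u=0$, where
\begin{equation}\label{yu}
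y_u=\zeta-e^{i\varphi_u}X(F_u)\,\eta\,,\qquad X(F)=\tanh\rho(\operatorname{artanh}F)=\rho(F)+O(F^3)\,.
\end{equation}
We use this formula in a neighbourhood of $\cF=0$. The spinor $\epsilon-(0,y_u)$ lies in the kernel of $\cV_u$. Hence $\cV_u\epsilon$ is linear in $y_u$ and, by \eqref{radical}, $\cE_u(\epsilon)$ is quadratic in $y_u$. The coefficients are smooth in $u$, $\tau$ and $\cF$.

At $\cF=0$ only one gravitino and one dilatino component of $\cV_u$ survive \cite{BHS}. Up to fixed non-zero factors they are
\begin{equation}\label{V0}
\cV_u\epsilon=\left(T_u\,\gamma^\mu y_u\,,\;T_u\,e^{-2i\varphi_u}y_u\right).
\end{equation}

\section{Pairs of $(p,q)$ 7-branes}\label{sec:pairs}

The charge of a Q7-brane is the sum of two $(p,q)$ 7-brane charges, which has suggested viewing it as a bound state \cite{SL2,BHS,Bandos}. We use the sum of the two Lagrangians as a reference solution.

By an $SL(2,\mathbb R)$ transformation we set $\tau_0=i$. Then $p=q=\sigma$, $r=0$ and $Z=\cB+i\cC$. Let $u(\theta)=\sqrt\sigma(\sin\theta,\cos\theta)$. For every $\theta$ the charges of $u_1=u(\theta)$ and $u_2=u(\theta+\pi/2)$ add up to $Q$. We define
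\begin{equation}
\ell_\theta=\ell_{u_1}+\ell_{u_2}\,,\qquad L_\theta=W+\ell_\theta\,\vol\,.
\end{equation}
Its expansion is
\begin{equation}\label{expansion}
\ell=-T-\tfrac14\left(p\,\cB_{\mu\nu}\cB^{\mu\nu}+r\,\cB_{\mu\nu}\cC^{\mu\nu}+q\,\cC_{\mu\nu}\cC^{\mu\nu}\right)+\ell_4+O(\cF^6)\,.
\end{equation}
The first two terms do not depend on $\theta$. They are the DBI terms found in \cite{BHS}.

To find $\ell_4$, note that the quartic part of $-\sqrt{\det(1+F)}$ is $\frac18t_8(F^4)$, where
\begin{equation}
t_8(F^4)=\tr F^4-\tfrac14(\tr F^2)^2\,.
\end{equation}
We extend $t_8$ to all quartic polynomials in 2-forms by polarization. With $s=e^{-2i\theta}$ we have, for $u=u(\theta)$,
\begin{equation}\label{explicit}
c\,\cC+d\,\cB=\sqrt\sigma\re(e^{-i\theta}Z)\,,\qquad
\frac{\cC-\tau\cB}{c\tau+d}=\frac{e^{-i\theta}(Z+w\bar Z)}{i\sqrt\sigma\,(1-ws)}\,,\qquad
T_u=\sigma\frac{|1-ws|^2}{1-|w|^2}\,.
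\end{equation}
The imaginary part of the second expression is $-(c\,\cC+d\,\cB)/T_u$. So the DBI and WZ terms in \eqref{lu} are governed by a single polynomial $P$:
\begin{equation}\label{l4}
\ell_4\,\vol=\frac\sigma{32}\re t_8(P)\,\vol-\frac\sigma{96}\im P\,.
\end{equation}
For one brane $P=(Z+w\bar Z)(sZ+\bar Z)^3/[2s(1-ws)]$. Adding the same expression with $s\to-s$ gives
\begin{equation}\label{P}
P=3Z^2\bar Z^2+4wZ\bar Z^3+w^2\bar Z^4+f\,(Z+w\bar Z)^4\,,
\end{equation}
where $f$ equals
\begin{equation}\label{ftheta}
f_\theta(w)=\frac{1}{e^{4i\theta}-w^2}\,.
\end{equation}

The variation $\cV_\theta\epsilon$ of $L_\theta$ is a linear function of $(y_{u_1},y_{u_2})$. The vectors $u_1$ and $u_2$ are independent, so $e^{2i\varphi_{u_1}}\neq e^{2i\varphi_{u_2}}$. By \eqref{V0} this linear function is injective at $\cF=0$. For small flux we therefore have
\begin{equation}\label{inj}
|y_{u_1}|+|y_{u_2}|\le{\rm const}\cdot|\cV_\theta\epsilon|\,.
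\end{equation}

\section{The Q7-brane world-volume action}\label{sec:action}

In this Section $\ell$ is any smooth Lorentz scalar of the form \eqref{expansion} that is even in $\cF$. Evenness is invariance under $-1\in SL(2,\mathbb R)$. The dependence of $\ell_4$ on $\tau$ is arbitrary.

\subsection{The supersymmetry condition}\label{sec:condition}

Suppose that $L$ is the bosonic part of an action for two vector multiplets, with the additional scalars set to zero. Suppose also that this action is invariant under bulk supersymmetry, and that the brane without flux preserves the 16 parameters $\eta$. After any kappa-symmetry has been fixed, the world-volume fermions are two gaugini $\Lambda\in\mathbb C^{16}$. At constant flux they vary as $\delta\Lambda=\Sigma(\cF)\epsilon$, and the Lagrangian contains a coupling $-\re\langle\Psi,\cN(\cF)\Lambda\rangle$.

Take a flat background with constant $\tau$, $\cF$ and $\Psi$, and work to first order in $\Psi$. Let $\epsilon$ have compact support along the brane and be independent of $x^{8,9}$ near it. All terms with derivatives of $\epsilon$ integrate to zero. The variations of the world-volume bosons do not contribute, because the configuration solves their field equations. Invariance thus requires
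\begin{equation}\label{factor}
\cV=\cN\,\Sigma\,.
\end{equation}

To expand this equation we give weight one to $\cF$ and $\zeta$ and weight zero to $\eta$. From now on a numerical subscript on $\cV$, $\cN$ or $\Sigma$ denotes the weight. The term $\ell_4$ first enters $\cV$ at weight three, and the $O(\cF^6)$ terms first enter at weight five. So $\cV_1$ and $\cV_2$ are the same as for $L_\theta$. At weight one \eqref{yu} reads $y_u=\zeta-\frac12\rho(\bar\cG)\eta-\frac12e^{2i\varphi_u}\rho(\cG)\eta$. Hence
\begin{equation}\label{Sigma1}
\cV_1=\cN_0\Sigma_1\,,\qquad\cV_2=\cN_1\Sigma_1\,,\qquad
\Sigma_1\epsilon=\left(\zeta-\tfrac12\rho(\bar\cG)\eta\,,\;\rho(\cG)\eta\right).
\end{equation}
The map $\Sigma_1$ is invertible for generic $\cG$, so these equations determine $\cN_0$ and $\cN_1$. By \eqref{inj}, $\cN_0$ has a left inverse $\Pi$, which we build from the two components in \eqref{V0}.

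We may assume that $\Sigma=\Pi\cV$. Indeed, in any factorization $\cV=\cN'\Sigma'$ of the above kind $\Sigma'$ has no term of weight zero. Then $\Sigma_1=\Pi\cN'_0\Sigma'_1$, so $\Pi\cN'$ is invertible near $\cF=0$ and can be absorbed into $\Lambda$.

A $U(1)$ rotation by $\pi$ leaves the charges invariant and multiplies a term of weight $j$ by $i(-1)^j$. Since $\ell$ is even, each component of $\cV$ of definite $U(1)$ charge contains only odd or only even weights. Thus $\Pi\cV=\Sigma_1+\Sigma_3+\dots$, and the next two orders of \eqref{factor} are
\begin{equation}\label{cond}
\cV_3=\cN_0\Sigma_3+\cN_2\Sigma_1\,,\qquad\cV_4=\cN_1\Sigma_3+\cN_3\Sigma_1\,.
\end{equation}
We call $L$ \emph{supersymmetric to quartic order} if at each $\tau$ these equations have a solution $\Sigma_3,\cN_2,\cN_3$ that is polynomial in $\cF$. This is a necessary condition for a supersymmetric completion, and each $L_\theta$ satisfies it. We will prove the following classification.

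\begin{quote}
\emph{For $\det Q>0$, $L$ is supersymmetric to quartic order if and only if $\ell_4$ is given by \eqref{l4} and \eqref{P} with $f$ a holomorphic function of $w$.}
\end{quote}

\subsection{The quartic couplings}\label{sec:quartic}

Assume \eqref{cond}. Fix $\tau$ and $\theta$, and write $D=\ell-\ell_\theta=D_4+O(\cF^6)$. We first show that $D_4$ vanishes on the cone $\Pf\rho(\cG)=0$. This is the set of fluxes for which the linearized condition $\rho(\cG)\eta=0$ has a non-zero solution.

Let $\cG_0$ be on the cone and $\cG_1$ off it. For small flux the first half of $(\Sigma_1+\Sigma_3)\epsilon=0$ gives $\zeta=O(\cF)\eta$. The second half becomes $H\eta=0$, with an $8\times8$ matrix $H=\rho(\cG)+O(\cF^3)$. For $\cG=t(\cG_0+z\cG_1)$ and $t\to0$,
\begin{equation}
t^{-8}\det H\longrightarrow\left[\Pf\rho(\cG_0+z\cG_1)\right]^2
\end{equation}
uniformly in $|z|\le1$. The limit has non-zero winding number on every small circle around $z=0$, so $\det H$ has a zero $z(t)\to0$. We obtain fluxes and unit spinors with
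\begin{equation}\label{family}
\cG=t\,\cG_0+o(t)\,,\qquad\cV\epsilon=O(t^5)\,.
\end{equation}

We now compare $L$ with $L_\theta$ along this family. The variation of $D$ is $O(t^3)$, so $\cV_\theta\epsilon=O(t^3)$. By \eqref{inj} both $y_{u_1}$ and $y_{u_2}$ are $O(t^3)$. Since $\cE_\theta=\cE_{u_1}+\cE_{u_2}$ is quadratic in them, $\cE_\theta(\epsilon)=O(t^6)$. On the other hand, Subsection \ref{sec:ident} and \eqref{family} give $\cE(\epsilon)=O(t^5)$. Because $\det Q\ne0$, they also give $\Omega_1^\alpha-i_K\cF^\alpha=O(t^5)$. Subtracting the two versions of \eqref{II} we find
\begin{equation}
D\,i_K\vol=O(t^5)\,.
\end{equation}
As $K^0$ is bounded below on unit spinors, $D_4(\cG_0)=0$.

The cone is invariant under phase rotations, so each part of $D_4$ of bidegree $(j,4-j)$ in $(\cG,\bar\cG)$ vanishes on it separately. The Pfaffian is an irreducible quartic polynomial. A polynomial in $(\cG,\bar\cG)$ that vanishes on an irreducible complex variety also vanishes when $\cG$ and $\bar\cG$ range independently over the variety and its conjugate, as one sees by Taylor expansion at a smooth point. No non-zero polynomial in $\cG$ of degree less than four vanishes on the cone. Applying this first to $\cG$ and then to $\bar\cG$ eliminates $j=1,2,3$. What remains is
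\begin{equation}\label{D4}
D_4=\re\left[c(\tau,\bar\tau)\Pf\rho(\cG)\right].
\end{equation}

By \eqref{pfaff}, $\Pf\rho(\cG)\,\vol$ is proportional to $t_8(\cG^4)\,\vol\pm\frac i3\cG^4$. Equation \eqref{D4} applies in particular to the difference of two Lagrangians $\ell_\theta$, so \eqref{l4} and \eqref{P} show that the upper sign holds. Adding \eqref{D4} to $\ell_\theta$ therefore just shifts $f$. We conclude that $\ell_4$ has the form \eqref{l4}, \eqref{P} for some function $f(w,\bar w)$.

\subsection{Holomorphy}\label{sec:holo}

It remains to decide which functions $f$ are allowed. Since $\cN_0$, $\cN_1$ and $\Sigma_1$ are fixed, equations \eqref{cond} are linear in $(\cV_3,\cV_4,\Sigma_3,\cN_2,\cN_3)$. Any combination of the $L_\theta$ with constant real coefficients of sum one is therefore a solution, and its $f$ is holomorphic.

Fix a point $w_*$. The values $f_\theta(w_*)$ fill a circle, so one of these combinations takes the same value at $w_*$ as the given $f$. To first order in $w-w_*$ the two quartic Lagrangians differ by
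\begin{equation}\label{remainder}
\re\left[\bigl(\alpha\,(w-w_*)+\beta\,(\bar w-\bar w_*)\bigr)\Pf\rho(\cG)\right],
\end{equation}
where $\beta$ is a non-zero multiple of $\partial f/\partial\bar w$ at $w_*$. By linearity it is enough to solve \eqref{cond} for the variation $\widetilde{\cV}$ of \eqref{remainder} at $w_*$. Only $\delta w$ contributes to it. By \eqref{dw}, $\widetilde{\cV}_3=0$, and $\widetilde{\cV}_4$ has only a $\lambda_1$ component,
\begin{equation}\label{V4}
\widetilde{\cV}_4\,\epsilon=\left(\alpha\Pf\rho(\cG)+\bar\beta\,\overline{\Pf\rho(\cG)}\right)\eta\,.
\end{equation}
The first equation in \eqref{cond} now gives $\Sigma_3=-\Pi\cN_2\Sigma_1$. So a solution exists exactly when \eqref{V4} is a polynomial multiple of $\Sigma_1\epsilon$.

The first term is such a multiple, because $\Pf(A)A^{-1}$ is a polynomial in the antisymmetric matrix $A$. The second term is not, unless $\beta=0$. To see this, note that $\cG$ and $\bar\cG$ are independent variables in a polynomial identity. Setting $\cG=0$ and $\zeta=\frac12\rho(\bar\cG)\eta$ makes $\Sigma_1\epsilon$ vanish, while $\overline{\Pf\rho(\cG)}$ remains a non-zero polynomial in $\bar\cG$. Hence \eqref{cond} holds at $w_*$ if and only if $\partial f/\partial\bar w=0$ there. This proves the classification.

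\subsection{The Wess--Zumino term}\label{sec:WZ}

The quartic WZ couplings form the parity odd part of \eqref{l4}, namely $-\frac\sigma{96}\im P$. The ansatz \eqref{ansatz} has no term $Z\bar Z^3$. According to \eqref{P} this term is absent only if
\begin{equation}
w+w^3f-\bar w\bar f=0\,.
\end{equation}
Combining this equation with its conjugate we find, for $0<|w|<1$, the unique solution
\begin{equation}\label{fBHS}
f=\frac{\bar w}{w\,(1-|w|^2)}\,.
\end{equation}
It gives $\im P=\im(e^{-4i\sigma\chi'}Z^4)$, that is, $a=0$ and $b=1$. But $\partial f/\partial\bar w=w^{-1}(1-|w|^2)^{-2}$ vanishes nowhere. Hence \emph{no functions $a(T)$ and $b(T)$ make \eqref{ansatz} supersymmetric}, whatever the quartic and higher DBI terms are.

To find its replacement we require that the Lagrangian
\begin{enumerate}
\item is supersymmetric to quartic order,
\item is $SL(2,\mathbb R)$ invariant when $Q$ is transformed together with the fields, and
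\item is regular at $\tau=\tau_0$.
\end{enumerate}
The second condition is also obeyed by \eqref{ansatz}. The third is natural because $\tau_0$ is the value that the axion-dilaton takes on the brane in the solutions of \cite{BHOR}.

The second condition implies invariance under the stabilizer of $Q$, which consists of the matrices $e^{tQ}$. These act by $Z\to e^{i\sigma t}Z$ and $w\to e^{2i\sigma t}w$. The first three terms of \eqref{P} are invariant. The last is invariant if and only if $w^2f$ is. A holomorphic function that is invariant under rotations is constant, so $f\propto w^{-2}$. The third condition then forces $f=0$.

Conversely, $f=0$ satisfies all three conditions. This proves that \eqref{main} is the unique solution. The same conditions fix the quartic DBI term,
\begin{equation}\label{DBI4}
\ell_4^{\rm DBI}=\frac\sigma{32}\re\,t_8\!\left(3Z^2\bar Z^2+4\bar w\,Z^3\bar Z+\bar w^2Z^4\right).
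\end{equation}

One can weaken the second condition to invariance under the monodromy $e^Q$ alone. The solutions are then the holomorphic $f$ for which $w^2f$ is invariant under $w\to e^{2i\sigma}w$. For $\sigma=\pi/2$ they include \eqref{ftheta}. In that case $e^Q$ exchanges the two branes in $L_\theta$.

\subsection{Non-linear Dirac--Born--Infeld terms}\label{sec:DBI}

The average of $f_\theta$ over $\theta$ is zero. A non-linear Lagrangian that contains both \eqref{main} and \eqref{DBI4} is therefore
\begin{equation}\label{average}
L=W+\frac1\pi\int_0^{2\pi}d\theta\;\ell_{\,u_1\cos\theta+u_2\sin\theta}\;\vol\,,
\end{equation}
where $u_1$ and $u_2$ are any two vectors whose charges add up to $Q$. It is gauge invariant, $SL(2,\mathbb R)$ covariant and regular at $\tau_0$. The limit $\det Q\to0$ is $u_2\to0$. Since $\ell_u$ is homogeneous of degree two in $u$, \eqref{average} then becomes the Lagrangian of the $(p,q)$ 7-brane $u_1$. Thus \eqref{main} also meets all three requirements of \cite{BHS}: gauge invariance, monodromy neutrality and the correct limit.

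The values $a=0$, $b=1$ in \eqref{ansatz} have a meaning as well. They are singled out by a weaker test, which asks only that the variation of the bosonic action vanishes on suitable spinors. The precise requirement is that every solution of $\rho(\cG)\eta=0$ with $\eta\ne0$ is tangent to a curve of fluxes on which $\cV$ has a non-zero kernel. This implies \eqref{family}, so Subsection \ref{sec:quartic} applies and forces \eqref{fBHS}.

We now show that these values pass the weaker test to all orders, for $\tau\neq\tau_0$. In the frame $\tau_0=i$, replace the constant $\theta$ in $L_\theta$ by the field $\sigma\chi'$. Then \eqref{ftheta} becomes \eqref{fBHS}, and by \eqref{explicit} the DBI term is
\begin{equation}\label{closed}
-T_+\sqrt{\det(1+F_+)}-T_-\sqrt{\det(1+F_-)}\,,
\end{equation}
where the real 2-forms $F_\pm$ and the tensions $T_\pm$ are given by
\begin{equation}
T_\pm=\tfrac12\Bigl(T\pm\sqrt{T^2-4\det Q}\Bigr)\,,\qquad
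\sqrt{T_-}\,F_-+i\sqrt{T_+}\,F_+=\sqrt\sigma\,e^{-i\sigma\chi'}Z\,.
\end{equation}
Here $\varphi_{u_2}=\varphi_{u_1}-\pi/2$. After eliminating $\zeta$, the conditions $y_{u_1}=y_{u_2}=0$ reduce to
\begin{equation}\label{BPS}
\left[X(F_-)+iX(F_+)\right]\eta=0\,.
\end{equation}

For such an $\epsilon$ the variation at fixed $\theta$ vanishes. The only other term is $\sigma\,\delta\chi'\,\partial_\theta\ell_\theta$. Applying \eqref{I} to each of the two branes gives $\Omega_1^\alpha=i_K\cF^\alpha$. Now shift $\theta$ by $\vartheta$ at fixed $\epsilon$. The $y$'s become $O(\vartheta)$, so $\cE_{\theta+\vartheta}(\epsilon)=O(\vartheta^2)$. In \eqref{II} the second term is zero and the third does not depend on $\vartheta$. Hence $\partial_\theta\ell_\theta=0$, and $\cV\epsilon=0$ exactly.

The matrix in \eqref{BPS} is antisymmetric and equals $e^{i\varphi_{u_1}}\rho(\cG)+O(\cF^3)$. It thus defines a local diffeomorphism from the fluxes to the complex antisymmetric $8\times8$ matrices. The preimage of the line $t\,e^{i\varphi_{u_1}}\rho(\cG_0)$ is the required curve tangent to $\cG_0$. The failure of \eqref{ansatz} is therefore invisible on BPS fluxes. It arises from the second term of \eqref{V4}, which vanishes on them to this order.

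\section{What about kappa-symmetry?}\label{sec:kappa}

We turn to the possibility that there is no second gaugino. In a kappa-symmetric action whose only fermions are the fermionic embedding coordinates, every allowed constant flux preserves 16 supersymmetries \cite{BKOP}. By the argument that led to \eqref{factor}, these lie in the kernel of $\cV$. This is incompatible with the following bound.

\begin{quote}
\emph{If $\det Q\ne0$ and $\cF\neq0$, the kernel of $\cV$ has real dimension at most 12.}
\end{quote}

The proof uses only \eqref{I}, so the flux need not be small and $\ell$ is arbitrary. In particular $\ell$ may contain auxiliary fields, such as Lagrange multipliers for a duality relation, evaluated on a constant solution of their equations. Higher derivative terms may also be present, since they integrate to zero in the configuration of Subsection \ref{sec:condition}.

Suppose that $\cF\ne0$ and that $U=\ker\cV$ has complex dimension $n\ge7$. By \eqref{I} and \eqref{bilinears} we have $(\eta,\zeta)=0$ on $U$. A sesquilinear form on a complex vector space is determined by its diagonal values, so the same equations give
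\begin{equation}\label{star}
2k(\zeta',\eta)=\cG\,\kappa\,,\qquad2k(\eta',\zeta)=\bar\cG\,\kappa\,,\qquad\kappa=k(\eta',\eta)+k(\zeta',\zeta)\,,
\end{equation}
for all $(\eta,\zeta)$ and $(\eta',\zeta')$ in $U$. Below $N(x)=(x,x)$ and $M_xv=v_\mu\gamma^\mu x$.

We first show that the projections of $U$ onto $\eta$ and onto $\zeta$ cannot both have dimension at most four. Otherwise the spaces $A=\{\eta:(\eta,0)\in U\}$ and $B=\{\zeta:(0,\zeta)\in U\}$ have dimension at least three. Equation \eqref{star} gives $k(B,A)=0$. So the images of all $M_\eta$ with $\eta\in A$ lie in the annihilator of $B$, which has dimension at most five. This is impossible, since for two independent spinors these images span at least six dimensions (see the Appendix).

Null subspaces of $S$ have dimension at most four. Hence $N(\eta)$ and $N(\zeta)$ do not both vanish identically on $U$. The equations are symmetric under $\eta\leftrightarrow\zeta$, $\cG\leftrightarrow\bar\cG$, so we may assume that $N(\eta)\neq0$ on a dense subset of $U$. Fix $(\eta,\zeta)$ in this subset.

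Contract the two equations \eqref{star} with complex vectors $v$ and $v'$, and add them. With $v''=\frac12(\cG v+\bar\cG v')$, the result says that
\begin{equation}\label{Phi}
\left(M_\zeta v'+M_\eta v''\,,\;M_\eta v+M_\zeta v''\right)
\end{equation}
annihilates $U$. The linear map from $(v,v')\in\mathbb C^{16}$ to \eqref{Phi} thus has rank at most $16-n$, and its kernel has dimension at least $n$. Put $Y=M_\eta^{-1}M_\zeta$. On the kernel $v''=-Yv'$ and $v=Y^2v'$, so that
\begin{equation}
\left(\cG Y^2+\bar\cG+2Y\right)v'=0\,.
\end{equation}
The matrix in brackets therefore has rank at most $8-n\le1$. By \eqref{Y} it is antisymmetric, so it is zero:
\begin{equation}\label{pencil}
2[\eta,\zeta]=N(\zeta)\,\cG-N(\eta)\,\bar\cG\,.
\end{equation}
By continuity this holds on all of $U$.

Equation \eqref{pencil} shows that the bivectors $\eta\wedge\zeta$ span a space of dimension at most two. Choosing a basis among them, we see that they all lie in $\Lambda^2E$ for some subspace $E\subset S$ with $\dim E\le4$. If $\eta\wedge\zeta$ is not identically zero, then $\eta,\zeta\in E$ on a dense subset of $U$, and hence on all of $U$. We have already excluded this. So $\eta\wedge\zeta=0$. Together with $(\eta,\zeta)=0$ and $N(\eta)\ne0$ this gives $\zeta=0$, and then \eqref{pencil} gives $\bar\cG=0$. This contradicts $\cF\ne0$ and proves the bound.

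The bound is attained by \eqref{closed}, and by $L_\theta$ with the constant $\theta$ equal to the background value of $\sigma\chi'$. For small $\alpha$ and $\beta$ take
\begin{equation}
F_-=\tanh\beta\;dx^0dx^1\,,\qquad F_+=\tan\alpha\,\left(dx^2dx^3+dx^4dx^5+dx^6dx^7\right).
\end{equation}
The matrix in \eqref{BPS} has the eigenvalues
\begin{equation}
s_0\tanh\frac\beta2-\tan\frac{(s_1+s_2+s_3)\alpha}{2}\,,
\end{equation}
where the signs $s_j$ have a fixed product. In six of the eight cases $s_1+s_2+s_3=-s_1s_2s_3$, which is $s_0$ up to a fixed sign. With the corresponding sign in $\tan(\alpha/2)=\pm\tanh(\beta/2)$, these six eigenvalues vanish. This flux preserves 12 supersymmetries.

It follows that for $\det Q\neq0$ there is no kappa-symmetric action of this kind that allows a non-zero constant flux. An algebraic relation between the two field strengths could restore 16 supersymmetries only by setting both to zero. This rules out the relations of the types $\cF\cF=i*(\cF\cF)$ and $\cF=*(\cF\cF\cF)$ suggested in \cite{BHS}, together with all their non-linear corrections, as ways of keeping one propagating vector.

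\section{Discussion}\label{sec:disc}

A supersymmetric Q7-brane with propagating BI fields needs additional world-volume fermions. If it has two vector multiplets, its quartic couplings are \eqref{l4} and \eqref{P} with $f$ holomorphic. An action that depends only on $Q$ and is regular at $\tau_0$ must have the WZ term \eqref{main} and the DBI term \eqref{DBI4}. The new coupling $\bar wZ^3\bar Z$ is linear in $w$ and $\bar w$, so it is the leading quartic WZ coupling near $\tau_0$.

Holomorphic structure in eight-dimensional $F^4$ couplings is known from the heterotic string on $T^2$, where certain such couplings derive from a prepotential \cite{LS}. For the Q7-brane we have obtained it directly from the dilatino variation. It would be interesting to compute $f$ in F-theory for the monodromies of finite order, where neutrality alone does not fix it.

The exclusion and uniqueness statements apply to every supersymmetric completion with the stated field content, since they follow from necessary conditions. The existence statement is more limited. We have shown that \eqref{average} satisfies \eqref{cond}, but we have not constructed its fermionic terms in full, and its terms of order $\cF^6$ and higher may need corrections. A complete supersymmetric action is at hand for $f=f_\theta$, where it is the sum of two $(p,q)$ 7-brane actions, each with its own fermions. Whether one exists for $f=0$ remains open.

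\appendix
\section{Spinors in eight dimensions}

Let $S$ and $S'$ be the two Weyl representations of $Spin(1,7)$. Each has an invariant symmetric bilinear form $(\,,)$, and we write $N(x)=(x,x)$. Complex conjugation exchanges them, which gives a non-degenerate sesquilinear pairing of $S$ with $S'$. We use it to define
\begin{equation}
k^\mu(x',x)=\bar x'\gamma^\mu x\,.
\end{equation}
This form is Hermitian and antilinear in $x'$, and $k^0$ is positive definite. The representation $\rho$ extends to an isomorphism from the complex 2-forms to the antisymmetric matrices on $S$.

For $x\in S$ define $M_x:\mathbb C^8\to S'$ by $M_xv=v_\mu\gamma^\mu x$. The Clifford algebra gives
\begin{equation}
M_x^TM_y=(x,y)\,1+[x,y]\,,\qquad[x,y]^{\mu\nu}=(x,\gamma^{\mu\nu}y)\,,
\end{equation}
and $x\wedge y\mapsto[x,y]$ is an isomorphism from $\Lambda^2S$ to the complex 2-forms. If $N(\eta)\neq0$ then $M_\eta^{-1}=M_\eta^T/N(\eta)$. If in addition $(\eta,\zeta)=0$, the matrix $Y=M_\eta^{-1}M_\zeta$ satisfies
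\begin{equation}\label{Y}
Y=\frac{[\eta,\zeta]}{N(\eta)}\,,\qquad Y^2=-Y^TY=-\frac{N(\zeta)}{N(\eta)}\,1\,.
\end{equation}

If $x\ne0$ is null, the image of $M_x$ is a null 4-plane in $S'$. By triality this identifies the null lines in $S$ with one of the two families of null 4-planes. Distinct planes of the same family meet in dimension zero or two. Hence, for any independent $x$ and $y$, the images of $M_x$ and $M_y$ span at least six dimensions.

Finally, let a 2-form $F$ have the eigenvalues $\pm x_1,\dots,\pm x_4$. Those of $\rho(F)$ are $\frac12(\pm x_1\pm x_2\pm x_3\pm x_4)$ with an even number of minus signs. Up to an overall sign,
\begin{equation}
16\Pf\rho(F)=\sum_jx_j^4-2\sum_{j<l}x_j^2x_l^2+8x_1x_2x_3x_4\,.
\end{equation}
The first two terms equal $t_8(F^4)$. In Lorentzian signature the fourth wedge power of $F$ is $\pm24i\,x_1x_2x_3x_4\,\vol$. Therefore
\begin{equation}\label{pfaff}
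16\Pf\rho(F)\,\vol=t_8(F^4)\,\vol\pm\tfrac i3\,F^4\,.
\end{equation}

\end{document}
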